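\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Var{\operatorname{Var}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\MM{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\av[2]{\langle #1\rangle_{#2}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Exact control of singular multipliers]{The exact number of Hardy--Littlewood factors in the control of singular Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett showed that Fourier multipliers on the line satisfying a subdyadic Marcinkiewicz condition are controlled in weighted $L^2$ by $M^6\MM_{\alpha,\beta}M^4$. Here $M$ is the Hardy--Littlewood maximal operator and $\MM_{\alpha,\beta}$ is a fractional maximal operator attached to an approach or escape region. We replace this by $M^3\MM_{\alpha,\beta}M^2$. For every nondegenerate $(\alpha,\beta)$ we then determine all pairs $(a,b)$ for which $M^a\MM_{\alpha,\beta}M^b$ controls the class. In the principal range of parameters the condition is $a\geq3$ and $b\geq2$. For the classical Marcinkiewicz multipliers the least controlling power of $M$ is $M^4$.
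\end{abstract}
\maketitle

\section{Introduction and statements of results}

A problem going back to C\'ordoba and Fefferman \cite{CF} asks, for a given Fourier multiplier operator $T_m$, for a maximal operator $\mathfrak M$, as small as possible, such that\footnote{We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant may depend on fixed exponents such as $\alpha,\beta,a,b$, but not on the functions, weights or scales involved. A weight is a nonnegative locally integrable function that is not almost everywhere zero.}
$$
\int|T_mf|^2w\lesssim\int|f|^2\,\mathfrak Mw
$$
for all weights $w$. For the classical operators the answer is known down to the number of iterations of the uncentred Hardy--Littlewood maximal operator $M$. The Hilbert transform is controlled by $M^3$ and not by $M^2$; see Wilson \cite{W1} and P\'erez \cite{P1}. Fractional integration of order $\beta$ is controlled by $M_{2\beta}M^2$, where $M_{2\beta}$ is the fractional maximal operator, and this power of $M$ is also sharp \cite{P2}.

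For oscillatory multipliers the operator $\mathfrak M$ has to reflect the way in which $T_m$ displaces different frequencies. Building on \cite{BCSV} and \cite{BH}, Bennett \cite{B} found the appropriate geometry for a large class of rough multipliers. We first recall his definitions.

\subsection*{The class of multipliers}
For $\alpha,\beta\in\R$, the class $\mathcal C(\alpha,\beta)$ consists of the functions $m$ that vanish outside $\{|\xi|^\alpha\geq1\}$ and satisfy
$$
\|m\|:=\sup_{\xi\neq0}|\xi|^\beta|m(\xi)|+\sup_{R^\alpha\geq1}\ \sup_{\substack{I\subseteq[R,2R]\\|I|=R^{1-\alpha}}}R^\beta\Var_{\pm I}m<\infty,
$$
where $\Var_I$ is the total variation on the interval $I$. The model is $|\xi|^{-\beta}e^{i|\xi|^\alpha}$, but jump discontinuities are allowed. The class $\mathcal C(0,0)$ is that of Marcinkiewicz.

\subsection*{The controlling maximal operators}
Let
$$
\MM_{\alpha,\beta}w(x)=\sup\Bigl\{r^{2\beta-1}\int_{y-r}^{y+r}w\;:\;r>0,\ r^\alpha\leq1,\ |y-x|\leq r^{1-\alpha}\Bigr\}.
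$$
For $0<\alpha<1$ these operators originate with Nagel and Stein \cite{NS}. Call a pair $(a,b)$ of nonnegative integers \emph{admissible} for $(\alpha,\beta)$ if
\begin{equation}\label{adm}
\int_\R|T_mf|^2w\lesssim\|m\|^2\int_\R|f|^2\,M^a\MM_{\alpha,\beta}M^bw
\end{equation}
for all $m\in\mathcal C(\alpha,\beta)$, all weights $w$, and all $f\in L^2$ with $m\widehat f\in L^2$. Increasing $a$ or $b$ preserves admissibility.

The main theorem of \cite{B} states that $(6,4)$ is always admissible. Beltran and Bennett \cite{BB} later obtained the exponents $(2,4)$, in all dimensions, under a H\"ormander-type hypothesis that excludes jumps. Related inequalities have been proved for pseudodifferential operators \cite{Bel} and for other oscillation scales \cite{V}. Bennett's theorem is optimal in that it implies sharp $L^p$--$L^q$ estimates. That criterion does not see the factors of $M$, and our purpose is to find exactly how many of them are needed.

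\begin{theorem}\label{main}
Let $\alpha,\beta\in\R$. If $m\in\mathcal C(\alpha,\beta)$ then
$$
\int_\R|T_mf|^2w\lesssim\|m\|^2\int_\R|f|^2\,M^3\MM_{\alpha,\beta}M^2w.
$$
\end{theorem}

Our second theorem lists all admissible pairs. We leave aside the degenerate ranges $\{\alpha\geq0,\ \beta<0\}$ and $\{\alpha\leq0,\ \beta>1/2\}$, in which $\MM_{\alpha,\beta}w$ is infinite on a set of positive measure for every weight. The table covers all other parameters.

\begin{theorem}\label{class}
Write $s=2\beta$. In each of the following cases, $(a,b)$ is admissible if and only if the condition on the right holds.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rll}
\hline
\textup{(i)}&$\alpha\neq0$, $\min(0,\alpha)<s<\max(1,\alpha)$;&$a\geq3$ and $b\geq2$\\
&or $0<\alpha<1$, $s=0$&\\
\textup{(ii)}&$\alpha>0$, $s>\max(1,\alpha)$; or $s<\alpha<0$;&$a+b\geq3$\\
&or $s=\alpha>1$; or $s=\alpha=0$&\\
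\textup{(iii)}&$s=\alpha<0$&$a+b\geq3$, $(a,b)\neq(0,3)$\\
\textup{(iv)}&$0<\alpha<1$, $s=1$&$a+b\geq3$, $b\geq1$\\
\textup{(v)}&$\alpha=s=1$&$a+b\geq3$, $b\geq1$, $(a,b)\neq(2,1)$\\
\textup{(vi)}&$\alpha=0$, $0<s<1$&$b\geq2$\\
\textup{(vii)}&$\alpha=1$, $s=0$&$a\geq3$\\
\textup{(viii)}&$\alpha\leq0$, $s=1$&$b\geq1$\\
\textup{(ix)}&$\alpha>1$, $s=0$&no condition\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\subsubsection*{Remarks}
In the principal range (i), neither exponent in Theorem \ref{main} can be lowered, however large the other is made. In particular, the exponents $(2,4)$ of \cite{BB} fail there for $\mathcal C(\alpha,\beta)$. Case (vi) extends the one-dimensional $L^2$ case of P\'erez's theorem \cite{P2} from $|\xi|^{-\beta}$ to all of $\mathcal C(0,\beta)$. Cases (viii) and (ix) are elementary and are listed for completeness.

As in \cite{B}, we decompose frequency space dyadically, refine each piece by a lattice, and reduce to the Hilbert transform. There are two main differences. First, all intermediate weights are kept slowly varying at the relevant scale, so that neither the lattice decomposition nor the final Littlewood--Paley summation costs a factor of $M$. Second, we use a form of the Wilson--P\'erez inequality for the geometric mean of two weights (Lemma \ref{BV}). This lets us trade inner against outer factors in the borderline cases.

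\subsubsection*{Organisation of the paper}
Section \ref{appl} records two consequences. Section \ref{LP} contains the square function estimates, and Theorem \ref{main} is proved in Section \ref{pfmain}. Section \ref{higher} applies the argument to the multipliers of \cite{BB}. The two directions of Theorem \ref{class} are proved in Sections \ref{suff} and \ref{nec}.

\section{Applications and interpretations}\label{appl}

\subsection{Marcinkiewicz multipliers}
It is noted in \cite{B} that Marcinkiewicz multipliers are controlled by $M^7$, and that this power is probably not the best. Since $\MM_{0,0}=2M$, case (ii) of Theorem \ref{class} gives the exact power.

\begin{corollary}
The inequality $\int_\R|T_mf|^2w\lesssim\|m\|^2\int_\R|f|^2M^kw$ holds for all Marcinkiewicz multipliers and all weights if and only if $k\geq4$.
\end{corollary}

\subsection{Rough functions of the Laplacian}
Let $g$ be bounded, supported in $[1,\infty)$, and of uniformly bounded variation on unit intervals. Then $|\xi|^{-\beta}g(\xi^2)$ belongs to $\mathcal C(2,\beta)$. With $D=(2\pi i)^{-1}\partial_x$, Theorem \ref{main} gives
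$$
\int_\R|g(D^2)f|^2w\lesssim\int_\R\bigl||D|^\beta f\bigr|^2\,M^3\MM_{2,\beta}M^2w,\qquad\beta\geq0.
$$
This applies to the time-one Schr\"odinger propagator cut off sharply to any union of the energy shells $k\leq\xi^2<k+1$, $k\geq1$. By Theorem \ref{class}, the factor $M^2$ may be omitted when $\beta\geq1$.

\section{Weighted inequalities for square functions}\label{LP}

We work in $\R^n$, with $M$ defined using cubes. We write $\av gQ$ for the mean of $g$ over $Q$, and $\varphi_t=t^{-n}\varphi(\cdot/t)$. An inequality whose right-hand weight is identically infinite is trivial, and we pass over this possibility without comment.

We use the standard description of the iterates of $M$ (see \cite{St}, \cite{P3}, \cite{W2}). If $N_k(w,Q)=\av{w\log^k(e+w/\av wQ)}Q$, then
\begin{equation}\label{LlogL}
N_k(w,Q)\lesssim\av{M^kw}Q\quad\text{and}\quad M^{k+1}w(x)\sim\sup_{Q\ni x}N_k(w,Q).
\end{equation}
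By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{convex}
M^2w\lesssim(Mw\cdot M^3w)^{1/2}.
\end{equation}
It also follows that, for $h\geq0$,
\begin{equation}\label{exp}
\int_Qh^kw\lesssim\int_QM^kw\quad\text{if }\av{h^p}Q^{1/p}\lesssim p\text{ for all }p\geq2.
\end{equation}
Indeed, $\av{e^{ch}}Q\lesssim1$ for some $c>0$, and we may use $h^kt\lesssim t\log^k(e+t)+e^{ch}$ with $t=w/\av wQ$.

Let $P_tg$ be the Poisson integral of $g\geq0$. From the form of its kernel, the semigroup law and the relation $Mg\sim\sup_tP_tg$, we have for $\tau\leq t$
\begin{equation}\label{poisson}
\tau^nP_\tau g\leq t^nP_tg,\qquad P_\tau P_tg\sim P_tg,\qquad MP_tg\lesssim MP_\tau g\lesssim Mg.
\end{equation}
Call a positive function $u$ \emph{$t$-regular} if
$$
u(x)\lesssim(1+|x-y|/t)^{n+1}u(y)\quad\text{for all }x,y.
$$
For example, $P_tg$ is $\tau$-regular for all $\tau\leq t$. Regularity is preserved by sums, minima and geometric means. It is also preserved by $M$, which is monotone and commutes with translations. If $u$ is $t$-regular and $\varphi$ is a Schwartz function, the Cauchy--Schwarz inequality gives
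\begin{equation}\label{moll}
\int|\varphi_t*f|^2u\lesssim\int|f|^2u.
\end{equation}

Fix a smooth $\chi\geq0$ supported in $\{\frac12\leq|\xi|\leq2\}$ with $\sum_{r\in2^\Z}\chi(r\xi)=1$ for $\xi\neq0$, and let $\Delta_r$ have multiplier $\chi(r\xi)$. Fix also a smooth, real, even function $\psi$ of mean zero, supported in the unit ball, with $\widehat\psi\neq0$ on $\{\frac14\leq|\xi|\leq4\}$. The Laplacian of a narrow bump will do. Let $\vartheta$ be a Schwartz function with $\widehat\vartheta\,\widehat\psi=1$ on that annulus.

Our forward estimate adapts an argument of Chang, Wilson and Wolff \cite{CWW}.

\begin{proposition}\label{forward}
If $U_r$ is $r$-regular for each $r$ in a subset of $2^\Z$, then
$$
\sum_r\int|\Delta_rf|^2U_r\lesssim\int|f|^2\sup_rU_r.
$$
\end{proposition}

\begin{proof}
By \eqref{moll} we may replace $\Delta_rf$ by $\psi_r*f$. Let $\Omega_\lambda=\{\sup_rU_r>c\lambda\}$ with $c$ small. If $U_r(x)>\lambda$, then $\Omega_\lambda$ contains the ball of radius $r$ about $x$, so $\psi_r*f(x)=\psi_r*(f\one_{\Omega_\lambda})(x)$. By Plancherel's theorem,
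\[
\sum_r\int|\psi_r*f|^2U_r\leq\int_0^\infty\sum_r\|\psi_r*(f\one_{\Omega_\lambda})\|_2^2\,d\lambda\lesssim\int_0^\infty\!\!\int_{\Omega_\lambda}|f|^2\,d\lambda.\qedhere
\]
\end{proof}

A family $\mathcal S$ of cubes is \emph{sparse} if there are disjoint sets $E_Q\subseteq Q$ with $|E_Q|\gtrsim|Q|$ for $Q\in\mathcal S$.

\begin{lemma}\label{sparse}
If $\mathcal S$ is sparse, $c_Q\geq0$, and $u,v$ are weights, then
$$
\int\Bigl(\sum_{Q\in\mathcal S}c_Q\one_Q\Bigr)^2\sqrt{uv}\lesssim\sum_{Q\in\mathcal S}c_Q^2\int_Q(u+M^2v).
$$
\end{lemma}

\begin{proof}
We may assume that $\mathcal S$ is finite. List it as $Q_1,Q_2,\dots$ in order of nondecreasing size, and let $h_i=\sum_{k\leq i}\one_{Q_k}$. If $g\geq0$ is supported in $Q_i$ and $p\geq2$, sparseness gives
$$
\int h_ig\lesssim\int_{3Q_i}Mg\lesssim p\,|Q_i|^{1/p}\|g\|_{p'}.
$$
Thus \eqref{exp} applies to $h_i$ on $Q_i$. For fixed $x$, the numbers $h_i(x)$ with $x\in Q_i$ are distinct positive integers. Since $\sum_{h\geq1}\sqrt{uv}/(u+h^2v)\leq\pi/2$ wherever $uv>0$, the Cauchy--Schwarz inequality gives
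$$
\Bigl(\sum_ic_{Q_i}\one_{Q_i}\Bigr)^2\sqrt{uv}\leq\frac\pi2\sum_ic_{Q_i}^2(u+h_i^2v)\one_{Q_i}.
$$
Now integrate and use \eqref{exp}.
\end{proof}

We say that a family of weights $(V_r)$, indexed by a subset of $2^\Z$, \emph{decouples} $w$ if
$$
\int\Bigl|\sum_rF_r\Bigr|^2w\lesssim\sum_r\int|F_r|^2V_r
$$
for every finite family of functions $F_r\in L^2$ with $\supp\widehat F_r\subseteq\{\frac14\leq r|\xi|\leq4\}$. The following reverse estimate is a version of a theorem of Wilson \cite{W1}, \cite{W2}. We prove it in the form that we need, borrowing his device of sorting cubes by the concentration of the weight.

\begin{proposition}\label{reverse}
The family $(P_rM^2w)_{r\in2^\Z}$ decouples $w$.
\end{proposition}

\begin{proof}
Let $g$ be bounded with compact support. Then
$$
\int\Bigl(\sum_rF_r\Bigr)gw=\sum_r\int(\vartheta_r*F_r)\,(\psi_r*(gw)).
$$
For a dyadic cube $Q$ whose side $r$ is one of the scales in use, put
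$$
d_Q^2=\av{|\psi_r*(gw)|^2}Q,\qquad V_Q=\av{M^2w}{3Q},\qquad w_Q=\inf_{3Q}Mw.
$$
We retain only the finitely many $Q$ with $d_Q\neq0$. As $V_Q\lesssim P_rM^2w$ on $Q$, by duality, the Cauchy--Schwarz inequality and \eqref{moll} it is enough to prove that
\begin{equation}\label{dual}
\sum_Qd_Q^2|Q|/V_Q\lesssim\int|g|^2w.
\end{equation}
We have $\av w{3Q}\leq w_Q\leq V_Q$. For $k\geq0$ let $\mathcal D_k$ be the set of cubes with $2^k\leq V_Q/w_Q<2^{k+1}$. If $Q\subseteq R$ both lie in $\mathcal D_k$, then $w_Q\geq w_R$ and so $V_Q\geq V_R/2$.

Fix $R\in\mathcal D_k$. The function $(\sum_{Q\subseteq R}d_Q^2\one_Q)^{1/2}$ is dominated by a discrete Lusin area function of $gw\one_{3R}$. By the classical weak type $(1,1)$ bound, it exceeds $\lambda_R=C\av{|g|w}{3R}$ on a set of measure at most $|R|/2$, if $C$ is large. Define the children of $R$ to be the maximal $R'\in\mathcal D_k$ inside $R$ with $\sum_{R'\subseteq Q\subseteq R}d_Q^2>\lambda_R^2$. Their total measure is at most $|R|/2$. The cubes $Q\in\mathcal D_k$ that lie in $R$ but in none of its children satisfy $\sum d_Q^2\one_Q\leq\lambda_R^2$.

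Starting from the maximal cubes of $\mathcal D_k$ and passing repeatedly to children, we obtain a sparse family $\mathcal S_k\subseteq\mathcal D_k$ such that
$$
\sum_{Q\in\mathcal D_k}d_Q^2|Q|/V_Q\lesssim X_k:=\sum_{R\in\mathcal S_k}c_R^2V_R|3R|,\qquad c_R=\av{|g|w}{3R}/V_R.
$$
Apply Lemma \ref{sparse} to the cubes $3R$ with $u=2^{k/2}w$ and $v=2^{-k/2}w$. Since $\av{u+M^2v}{3R}\lesssim2^{-k/2}V_R$, we get
$$
X_k=\int\Bigl(\sum_{R\in\mathcal S_k}c_R\one_{3R}\Bigr)|g|w\lesssim(2^{-k/2}X_k)^{1/2}\|g\|_{L^2(w)}.
$$
Hence $X_k\lesssim2^{-k/2}\int|g|^2w$, and \eqref{dual} follows.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{pfmain}

We return to the line. The case $u=v$ of our first lemma is the inequality of Wilson and P\'erez.

\begin{lemma}\label{BV}
If $\|m\|_\infty+\Var_\R m\lesssim1$ and $u,v$ are weights, then
\begin{equation}\label{gm}
\int|T_mf|^2\sqrt{uv}\lesssim\int|f|^2(Mu+M^3v).
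\end{equation}
\end{lemma}

\begin{proof}
Let $W=Mu+M^3v$, so that $\sqrt{uv}\leq W$ almost everywhere. The operator $T_m$ is a superposition, of bounded total mass, of the identity and of conjugates of the Hilbert transform $H$ by modulations. It therefore suffices to treat $H$, and by Fatou's lemma we may take $f$ compactly supported. By the sparse domination theorem (see \cite{L}), there is then a sparse family $\mathcal S$ with $|Hf|\lesssim\sum_{Q\in\mathcal S}\av{|f|}Q\one_Q$ almost everywhere. Since $\av{u+M^2v}Q\leq\inf_QW$, Lemma \ref{sparse} gives
\[
\int|Hf|^2\sqrt{uv}\lesssim\sum_{Q\in\mathcal S}\av{|f|W^{1/2}}Q^2|E_Q|\leq\|M(fW^{1/2})\|_2^2\lesssim\int|f|^2W.\qedhere
\]
\end{proof}

For regular weights only the local variation of $m$ matters. The proof uses a continuous form of the lattice square function of \cite{B}.

\begin{lemma}\label{lattice}
Suppose that $\|m\|_\infty+\Var_Im\lesssim1$ for every interval $I$ of length $1/L$, and that $u,v$ are $L$-regular. Then \eqref{gm} holds.
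\end{lemma}

\begin{proof}
Take a nonzero Schwartz function $\varphi$ with $\supp\widehat\varphi\subseteq[0,1]$, and let
$$
S_\eta f(x)=\int f(x-Lz)\varphi(z)e^{2\pi i\eta z}dz.
$$
The multiplier of $S_\eta$ is supported in $I_\eta=[\eta/L,(\eta+1)/L]$. If $V$ is $L$-regular, Plancherel's theorem in $\eta$ gives
\begin{equation}\label{frame}
\iint|S_\eta f|^2V\,dx\,d\eta=\iint|f(x)|^2V(x+Lz)|\varphi(z)|^2dz\,dx\sim\int|f|^2V.
\end{equation}
Both $\sqrt{uv}$ and $Mu+M^3v$ are $L$-regular, and $S_\eta T_m=T_{m\one_{I_\eta}}S_\eta$. It remains to apply Lemma \ref{BV} for each $\eta$ and integrate.
\end{proof}

From now on we write
$$
s=2\beta,\qquad\MM=\MM_{\alpha,\beta},\qquad\mathcal R=\{r\in2^\Z:r^\alpha\leq1\},\qquad L=L(r)=r^{1-\alpha}\geq r,
$$
and $\Sigma_tg(x)=\int_{x-t}^{x+t}g$. Note that $\Sigma_tg\lesssim tP_tg\sim P_t\Sigma_tg$.

\begin{proposition}\label{reduction}
Suppose that $u_r,v_r$ are $L(r)$-regular and that $(r^{-s}\sqrt{u_rv_r})_{r\in\mathcal R}$ decouples $w$. Then for $m\in\mathcal C(\alpha,\beta)$,
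$$
\int|T_mf|^2w\lesssim\|m\|^2\int|f|^2\sup_{r\in\mathcal R}(Mu_r+M^3v_r).
$$
\end{proposition}

\begin{proof}
Let $\|m\|=1$. By the support condition, $T_mf=\sum_{r\in\mathcal R}T_m\Delta_rf$ in $L^2$. The restriction of $r^{-\beta}m$ to $\{\frac12\leq r|\xi|\leq2\}$ satisfies the hypothesis of Lemma \ref{lattice} with $L=L(r)$. Using Fatou's lemma to pass from finite sums, we obtain
$$
\int|T_mf|^2w\lesssim\sum_rr^{-s}\int|T_m\Delta_rf|^2\sqrt{u_rv_r}\lesssim\sum_r\int|\Delta_rf|^2(Mu_r+M^3v_r).
$$
The last weights are $r$-regular, so Proposition \ref{forward} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r^\alpha\leq1$ and $|x-y|\leq L$, then $r^{s-1}\Sigma_rg(y)\leq\MM g(x)$. Averaging in $x$ gives $r^{s-1}\Sigma_rg\lesssim P_L\MM g$, and applying $P_r$ gives
\begin{equation}\label{key}
r^sP_rg\lesssim P_L\MM g.
\end{equation}
By Proposition \ref{reverse} we may therefore take $u_r=v_r=P_L\MM M^2w$ in Proposition \ref{reduction}. Finally, $M^3u_r\lesssim M^3\MM M^2w$ by \eqref{poisson}.
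\end{proof}

\section{Extensions to higher dimensions}\label{higher}

Two of the three outer factors in Theorem \ref{main} come from the Hilbert transform, and they disappear for the smoother multipliers of \cite{BB}. On $\R^n$ define $\MM_{\alpha,\beta}$ using $r^{2\beta-n}\int_{|z-y|\leq r}w$. Let $\Psi$ be smooth, supported in $\{|\xi|\leq\frac12\}$, and equal to $1$ near the origin. The hypothesis below is a rescaled form of the one under which $M^2\MM_{\alpha,\beta}M^4$ is obtained in \cite{BB}.

\begin{theorem}
Let $m$ be supported in $\{\xi\in\R^n:|\xi|^\alpha\geq1\}$. Suppose that for some $\sigma>n/2$,
$$
\|\Psi(\cdot)\,m(\xi_0+|\xi_0|^{1-\alpha}\,\cdot)\|_{H^\sigma}\lesssim|\xi_0|^{-\beta}\quad\text{whenever }|\xi_0|^\alpha\geq1.
$$
Then $\int_{\R^n}|T_mf|^2w\lesssim\int_{\R^n}|f|^2M\MM_{\alpha,\beta}M^2w$.
\end{theorem}

\begin{proof}
Define $S_\eta$ for $\eta\in\R^n$ as before, with $\widehat\varphi$ supported in a small ball. If $S_\eta T_m\Delta_r\neq0$, choose $\xi_0$ in the support of its multiplier, so that $|\xi_0|^{1-\alpha}\sim1/L$. Then $S_\eta T_m\Delta_rf=K*S_\eta\Delta_rf$, where $\widehat K(\xi)=m(\xi)\Psi(|\xi_0|^{\alpha-1}(\xi-\xi_0))$. By hypothesis,
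$$
\int|K(x)|^2(1+|x|/L)^{2\sigma}dx\lesssim r^sL^{-n}.
$$
As $2\sigma>n$, the Cauchy--Schwarz inequality gives $\int|K*g|^2u\lesssim r^s\int|g|^2Mu$. By \eqref{frame},
$$
r^{-s}\int|T_m\Delta_rf|^2u\lesssim\int|\Delta_rf|^2Mu
$$
for all $L$-regular $u$. Take $u=P_L\MM M^2w$ and conclude as before, using \eqref{key} and Propositions \ref{reverse} and \ref{forward}.
\end{proof}

\section{Proof of Theorem \ref{class}: sufficiency}\label{suff}

Case (i) is contained in Theorem \ref{main}. So is case (vi), because the fractional maximal operator satisfies $M\MM g\lesssim\MM g$, a standard consequence of its weak type $(1,\frac1{1-s})$ bound. In case (vii) we have $L=1$, and letting $r\to0$ in \eqref{key} gives $w\lesssim P_1\MM w$. Lemma \ref{lattice} then shows that $(3,0)$ is admissible. In case (viii), $\MM Mw=\int Mw=\infty$. In case (ix), $\MM w\geq\|w\|_\infty$ and Plancherel's theorem suffices.

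For cases (ii)--(v) we need two preliminary facts. The first is that
\begin{equation}\label{unit}
M^kP_1M^{a+b-k}w\lesssim M^a\MM M^bw\quad\text{if }\max(a,1)\leq k\leq a+b.
\end{equation}
To see this, note that $\Sigma_1g\leq\MM g$. If $k=a$, use $MP_1g\sim MP_1\Sigma_1g\lesssim M\MM g$. If $j=k-a\geq1$, use regularity to write $M^jP_1g\lesssim\Sigma_1M^jP_1g\lesssim\MM M^jg$. The second fact is a simple criterion for decoupling.

\begin{lemma}\label{CS}
If $V_r$ is $r$-regular and $\sum_r\Sigma_rw/(rV_r)\lesssim1$ pointwise, then $(V_r)$ decouples $w$.
\end{lemma}

\begin{proof}
Put $\lambda_r=rV_r/\Sigma_rw$, so that $|\sum F_r|^2\lesssim\sum\lambda_r|F_r|^2$ almost everywhere with respect to $w$. For an even Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-4,4]$ we have
\begin{equation}\label{locconst}
|F_r|^2\lesssim|\varphi_r|*|F_r|^2.
\end{equation}
The integral of $w/\Sigma_rw$ over any interval of length $r$ is at most $1$. Hence $|\varphi_r|*(\lambda_rw)\lesssim V_r$, and the lemma follows.
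\end{proof}

Below we put $L'=\max(1,L)$.

\subsubsection*{Case 1: $\alpha>0$ and $s>\max(1,\alpha)$, or $s<\alpha<0$}
Here $\sum_{r\in\mathcal R}r^{s-1}L'<\infty$, and $\Sigma_rw\lesssim L'P_{L'}w$. By Lemma \ref{CS} we may take $u_r=v_r=P_{L'}w$ in Proposition \ref{reduction}. The resulting weight is $O(M^3P_1w)$. By \eqref{unit}, all pairs with $a+b=3$ are admissible.

\subsubsection*{Case 2: $s=\alpha\leq0$}
Since $L/r=r^{-s}$, \eqref{poisson} and \eqref{convex} give
$$
P_rM^2w\lesssim r^{-s}(P_LM^3w\cdot P_LMw)^{1/2}.
$$
By Proposition \ref{reverse} we may take $u_r=P_LM^3w$ and $v_r=P_LMw$. If $\alpha=0$ the resulting weight is $O(M^4w)$, which gives all pairs with $a+b=3$. If $\alpha<0$ then $L\geq1$, and the weight is $O(MP_1M^3w+M^3P_1Mw)$. By \eqref{unit}, $(0,4)$ is admissible.

\subsubsection*{Case 3: $s=\alpha\notin[0,1]$, $a\geq1$ and $a+b=3$}
Take
$$
u_r=P_LM^{a-1}\MM M^bw,\qquad v_r=P_Lw.
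$$
As $L\geq1$, \eqref{poisson} and \eqref{unit} give $Mu_r+M^3v_r\lesssim M^a\MM M^bw$. For real $j\geq0$, let $r_j=2^{-j}$ if $\alpha>1$ and $r_j=2^j$ if $\alpha<0$. In both cases $L_j=L(r_j)=2^{|1-\alpha|j}$. Fix $x$ and put
$$
\mu_j=\Sigma_{r_j}w(x),\qquad A_j=\Sigma_{L_j}M^{a-1}\MM M^bw(x),\qquad B_j=\Sigma_{L_j}w(x).
$$
Since $r^{s-1}=1/L$, Lemma \ref{CS} reduces our task to the bound
\begin{equation}\label{series}
\sum_{j=0}^\infty\mu_j(A_jB_j)^{-1/2}\lesssim1,
\end{equation}
in which terms with $\mu_j=0$ are omitted.

Integrating $Mg(z)\gtrsim\Sigma_\tau g(x)/(\tau+|z-x|)$ and iterating through geometrically spaced scales, we get
\begin{equation}\label{gain1}
\Sigma_tM^kg\gtrsim(1+\log(t/\tau))^k\,\Sigma_\tau g,\qquad\tau\leq t.
\end{equation}
Similarly, $\MM g(z)\geq L_l^{-1}\Sigma_{r_l}g(x)$ when $L_l=\max(L_i,|z-x|)$, and so
\begin{equation}\label{gain2}
\Sigma_{L_j}\MM g\gtrsim(1+j-i)\,\Sigma_{\min(r_i,r_j)}g,\qquad0\leq i\leq j.
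\end{equation}
Let $i'\leq j'$ trisect $[i,j]$. Use \eqref{gain1} to pass from the scale $L_j$ to $L_{j'}$, then \eqref{gain2} to pass to $\min(r_{i'},r_{j'})$, and then \eqref{gain1} to pass to $\min(r_i,r_j)$. Since $(a-1)+1+b=3$, this yields
\begin{equation}\label{cube}
A_j\gtrsim(1+j-i)^3\min(\mu_i,\mu_j).
\end{equation}
If $\alpha>1$ then $\mu_j$ decreases, so $A_j\gtrsim(1+j)^3\mu_j$. As $B_j\geq\mu_j$, \eqref{series} follows.

If $\alpha<0$, put $\gamma=1-\alpha>1$. Now $\mu_j$ increases and $B_j=\mu_{\gamma j}$. For $t\geq1$ we have $\Sigma_t\MM g\geq\Sigma_t\Sigma_1g\geq\Sigma_tg$. Using this at $t=(r_jL_j)^{1/2}$, with \eqref{gain1} on either side, gives the further bound $A_j\gtrsim(1+j)^2\mu_j$.

Fix $J\geq1$ and $k\geq0$. The integers $j\in[J,\gamma J)$ with $2^{-k-1}<\mu_j/\mu_{\gamma J}\leq2^{-k}$ are consecutive; let $i$ be the first of them. By \eqref{cube} and the last bound, their contribution to \eqref{series} is
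$$
\lesssim2^{-k/2}\sum_{j\geq i}\bigl(J^2+(1+j-i)^3\bigr)^{-1/2}\lesssim2^{-k/2}J^{-1/3}.
$$
This is summable over $k\geq0$ and $J=1,\gamma,\gamma^2,\dots$. The term $j=0$ is bounded, so \eqref{series} holds.

\subsubsection*{Case 4: $\alpha>0$ and $s=\max(1,\alpha)$}
We follow the usual Fourier-analytic proof of Trudinger's inequality \cite{Tr}. Let $(F_r)_{r\leq1}$ be as in the definition of decoupling. For a unit interval $Q$ with centre $x_Q$, put
$$
e_r=r^{-1}\int|F_r(x)|^2(1+|x-x_Q|)^{-2}dx.
$$
Then $\|F_r\|_{L^2(Q)}^2\lesssim re_r$, and $\|F_r\|_{L^\infty(Q)}^2\lesssim e_r$ by \eqref{locconst}. Hence for $p\geq2$,
$$
\Bigl\|\sum_rF_r\Bigr\|_{L^{2p}(Q)}^2\lesssim\Bigl(\sum_rr^{1/(2p)}e_r^{1/2}\Bigr)^2\lesssim p\sum_re_r.
$$
Thus \eqref{exp} applies to $h=|\sum F_r|^2/\sum e_r$, and gives both
$$
\int_Qhw\lesssim\int_QMw\quad\text{and}\quad\int_Qhw\lesssim\Bigl(\int_QM^2w\int_Qw\Bigr)^{1/2}.
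$$
Summing over a partition of $\R$ into unit intervals, we find that each of the families
\begin{equation}\label{trud}
r^{-1}P_1Mw\qquad\text{and}\qquad r^{-1}(P_1M^2w\cdot P_1w)^{1/2}
\end{equation}
decouples $w$. Since $r^{-1}P_1g\leq r^{-s}P_{L'}g$, Proposition \ref{reduction} gives control by $M^3P_1Mw$, and also by $MP_1M^2w+M^3P_1w$. By \eqref{unit}, the pairs $(3,1)$, $(1,2)$ and $(0,3)$ are admissible.

\subsubsection*{Case 5: $0<\alpha<1$, $s=1$ and $(a,b)=(2,1)$}
Put $V=P_1Mw$. The family $r^{-1}V$ decouples $w$ by \eqref{trud}. So does $r^{-1}L^{1/2}P_Lw$, by Lemma \ref{CS}, since $\sum_rL^{1/2}<\infty$. It follows that $(r^{-1}u_r)$ decouples $w$, where
$$
u_r=\min(V,L^{1/2}P_Lw),
$$
at least for $\widehat F_r$ supported in $\{\frac12\leq r|\xi|\leq2\}$, which is all that Proposition \ref{reduction} uses. Indeed, let $E_r=\{u_r=V\}$ and write $F_r=\varphi_r*(F_r\one_{E_r})+\varphi_r*(F_r\one_{E_r^c})$, where $\widehat\varphi$ is smooth, equals $1$ on $\{\frac12\leq|\xi|\leq2\}$ and is supported in $\{\frac14\leq|\xi|\leq4\}$. Apply one decoupling inequality to each part, and then \eqref{moll}.

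It remains to bound $M^3u_r$. Suppose that $G$ is $1$-regular and that
$$
0\leq g\lesssim V+G,\qquad\|g\|_{L^2(x-1,x+1)}\lesssim G(x)\quad\text{for all }x.
$$
Then the same bounds hold with $Mg$ and $MG$ in place of $g$ and $G$. For intervals of length at most $1$ this follows from regularity and the $L^2$ boundedness of $M$, while averages of $g$ over longer intervals are $O(MG)$. By Minkowski's inequality the bounds hold for $g=u_r$ and $G=P_1w$. Three iterations and \eqref{unit} give
$$
M^3u_r\lesssim P_1Mw+M^3P_1w\lesssim M^2\MM Mw.
$$
Proposition \ref{reduction} with $v_r=u_r$ shows that $(2,1)$ is admissible.

Cases 1--5 account for every minimal pair in (ii)--(v).

\section{Proof of Theorem \ref{class}: necessity}\label{nec}

Suppose that $(a,b)$ is admissible, and write $W=M^a\MM M^bw$. All weights $w$ and multipliers $m$ in this section are bounded and compactly supported. Since $\|\overline m\|=\|m\|$, duality in \eqref{adm} gives
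\begin{equation}\label{test}
\int|T_mw|^2\,W^{-1}\lesssim\|m\|^2\|w\|_1.
\end{equation}

If $s=1$ and $b=0$, then $W\leq\|w\|_1$. Letting $w$ tend to a point mass gives $\|m\|_{L^2}\lesssim\|m\|$, which fails for truncations of $|\xi|^{-1/2}$. Thus $b\geq1$ in (iv), (v) and (viii).

Most of our examples use multipliers with many jumps. For $r\in\mathcal R\setminus\{1\}$, let $\ell=\ell(r)$ be the power of $2$ in $[L,2L)$. Let $\Xi_r=\ell^{-1}\Z\cap[1/r,2/r)$, so that $\#\Xi_r\sim r^{-\alpha}$. With $\kappa(\eta)=(1-\eta)\one_{[0,1)}(\eta)$, every finite sum
$$
m=\sum_r\sum_{\xi\in\Xi_r}\pm r^\beta\kappa(\ell(\cdot-\xi))
$$
has $\|m\|\lesssim1$. The inverse Fourier transform $\Phi$ of $\kappa$ is bounded, and $\Phi(x)=i/(2\pi x)+O(x^{-2})$. Averaging \eqref{test} over the signs gives
\begin{equation}\label{jumps}
\sum_r\sum_{\xi\in\Xi_r}r^s\int|\Phi_\ell*(e^{-2\pi i\xi\cdot}w)|^2\,W^{-1}\lesssim\|w\|_1.
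\end{equation}
Call $r$ \emph{resonant} if $\supp w\subseteq\ell\Z+[0,r/100]$. In that case $|e^{-2\pi i\xi y}-1|\leq1/4$ for $y\in\supp w$ and $\xi\in\Xi_r$. If also $\supp w\subseteq[0,D]$, then for a suitable absolute constant $C_0\geq10$,
\begin{equation}\label{tail}
|\Phi_\ell*(e^{-2\pi i\xi\cdot}w)(x)|\gtrsim\|w\|_1/x\quad\text{for }x\geq C_0\max(D,\ell).
\end{equation}
Consequently
\begin{equation}\label{res}
\|w\|_1\sum_{r\text{ resonant}}r^{s-\alpha}\int_{C_0\max(D,\ell)}^\infty\frac{dx}{x^2W(x)}\lesssim1.
\end{equation}

By \eqref{LlogL}, $M^k\one_{[-1,1]}(x)\sim x^{-1}\log^{k-1}x$ for $k\geq1$ and $x\geq2$. For a general set $E$, an interval $J$ and $0<\theta<1$, we shall use
\begin{equation}\label{density}
\av{M^b\one_E}J\lesssim\operatorname*{ess\,inf}_J(M\one_E)^\theta\lesssim\sup_{J'\supseteq J}\Bigl(\frac{|E\cap J'|}{|J'|}\Bigr)^\theta.
\end{equation}
The first step follows from the Coifman--Rochberg inequality $M((Mg)^\theta)\lesssim(Mg)^\theta$ \cite{CR}, and the second from the weak type $(1,1)$ of $M$.

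\subsection{Single bumps}
Let $\alpha=s=0$ and $w=\one_{[0,1]}$. All $r\geq100$ are resonant, so \eqref{res} forces $\int^\infty x^{-2}W^{-1}\log x\,dx$ to converge. It diverges for $W\sim M^3w$, and so $a+b\geq3$. The accumulation of lacunary jumps used here is familiar from the endpoint examples of Tao and Wright \cite{TW}.

Next let $\alpha=s=1$ and $(a,b)=(2,1)$. Take $w=2^N\one_{[0,2^{-N}]}$. Then $\ell=1$ and there are $\sim N$ resonant scales. As $\MM g\leq\Sigma_2g$, we have $\MM Mw\lesssim N\one_{[-3,3]}+M\one_{[-3,3]}$, and so
$$
W(x)\lesssim x^{-1}(N+\log x)\log x\quad\text{for }x\geq C_0.
$$
The left side of \eqref{res} is then $\gtrsim\log N$. This excludes $(2,1)$ in (v).

\subsection{Combs}
Given $r\in\mathcal R\setminus\{1\}$ and a positive integer $N$, let
$$
Z=\{0,\ell,\dots,(N-1)\ell\},\qquad E=Z+[0,r/100],\qquad w=r^{-s}\one_E,\qquad D=N\ell.
$$
The scale $r$ is resonant and $\|w\|_1r^{s-\alpha}\sim D$, so \eqref{res} gives $\int_{C_0}^\infty x^{-2}W(Dx)^{-1}dx\lesssim1$. By Fatou's lemma, there can be no sequence of such weights along which
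\begin{equation}\label{bad}
W(Dx)\lesssim x^{-1}\log x+o(1)\quad\text{for }x\geq C_0.
\end{equation}

\subsubsection*{The condition $a+b\geq3$}
In the remaining parts of (ii)--(v) we have $s/\alpha>0$. Fix $r$ and let $N\to\infty$, so that $w\lesssim\one_{[-D,D]}$. Given $\eta>0$, the radii $\rho$ with $\rho^s\leq\eta$ contribute $O(\eta)$ to $\MM M^bw$. The other radii satisfy $\eta<\rho^s\leq1$, and so $\rho+L(\rho)\leq D$ for large $N$. Therefore
$$
\MM M^bw\lesssim M^b\one_{[-2D,2D]}+o(1).
$$
If $a+b\leq2$, this gives \eqref{bad}.

\subsubsection*{The condition $a\geq3$}
The following lemma explains the shape of the range (i). Put $c_\alpha=1$ if $0<\alpha<1$ and $c_\alpha=0$ otherwise, so that $c_\alpha L(r)\to0$ as $r^\alpha\to0$.

\begin{lemma}\label{geom}
In case \textup{(i)} there are $\theta,\delta\in(0,1)$, with $\theta=s+(1-\alpha)\delta$, that have the following property. If $d$ is the distance to any nonempty set, $\rho^\alpha\leq1$ and $|x-y|\leq L(\rho)$, then
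$$
\rho^s(\rho+d(y))^{-\theta}\lesssim d(x)^{-\delta}+c_\alpha.
$$
\end{lemma}

\begin{proof}
Let $X=\rho+d(y)$. If $s$ is interior to the convex hull of $\{0,1,\alpha\}$, write $s=\tau+\delta\alpha$ with $\tau,\delta>0$ and $\theta:=\tau+\delta<1$. As $d(x)\leq\rho^{-\alpha}X$ and $\rho\leq X$, we have $\rho^sX^{-\theta}\leq(\rho^{-\alpha}X)^{-\delta}\leq d(x)^{-\delta}$. If $s=0$ and $0<\alpha<1$, take $\delta=1/2$ and note that either $X\geq1$ or $d(x)\leq2X^{1-\alpha}$.
\end{proof}

Suppose that $a\leq2$ in case (i) or (vii). Take $\theta$ from the lemma in case (i), and $\theta=1/2$ in case (vii). Let $N\to\infty$, and let $r/L=r^\alpha\to0$ so quickly that $N\leq(L/r)^{1-\sqrt\theta}$. For any interval $J'$ we have $|E\cap J'|\lesssim r\min(N,1+|J'|/L)$, and hence $|E\cap J'|/|J'|\lesssim(r/|J'|)^{\sqrt\theta}$. With $d=\dist(\cdot,Z)$, \eqref{density} with exponent $\sqrt\theta$ now gives
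\begin{equation}\label{combavg}
\av{M^bw}{[y-\rho,y+\rho]}\lesssim r^{\theta-s}(\rho+d(y))^{-\theta}.
\end{equation}

In case (i) we have $r^{\theta-s}=L^\delta$, so Lemma \ref{geom} yields $\MM M^bw\lesssim(L/d)^\delta+o(1)$. Outside $[-D,2D]$ we have $L/d\leq1/N$. Thus
$$
\MM M^bw\leq G+o(1),
$$
where $G$ is supported in $[-D,2D]$ and has bounded $L^p$ mean there for some $p>1$. The same holds in case (vii), where $\MM M^bw\leq2$ everywhere and, by \eqref{combavg}, $\MM M^bw\lesssim r^{1/2}$ on $\{d\geq2\}$.

The function $MG$ has bounded mean on $[-4D,4D]$ and is $O(D/|x|)$ elsewhere. Hence $M^2G(Dx)\lesssim x^{-1}\log x$ for $x\geq C_0$, and we arrive at \eqref{bad}. Therefore $a\geq3$ in (i) and (vii).

\subsection{Cantor sets}
We now show that $b\geq2$ in (i) and (vi).

\begin{lemma}\label{cantor}
Let $0<\theta<1$. For each integer $K\geq2$ there is a bounded, compactly supported weight $w_0$ of integral $1$ such that, uniformly in $K$ and in intervals $J$,
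$$
\av{Mw_0}J\lesssim|J|^{-\theta}\qquad\text{and}\qquad\int|\widehat w_0(\xi)|^2|\xi|^{-\theta}d\xi\gtrsim\log K.
$$
\end{lemma}

\begin{proof}
Define $t_k$ by $t_k^{1-\theta}=2^{-k}(K-k+1)$ for $0\leq k\leq K$. The ratios $t_{k+1}/t_k$ lie in a compact subset of $(0,\frac12)$ that depends only on $\theta$. Start with $[0,t_0]$, and repeatedly replace each interval of length $t_k$ by its two end subintervals of length $t_{k+1}$. Let $E$ be the $K$th generation and $w_0=\one_E/|E|$.

An interval of length $t_i$ carries mass $O(2^{-i})$. Hence $Mw_0\lesssim2^{-i}/t_i$ at distance at least $t_i$ from $E$, and $Mw_0\leq2^{-K}/t_K=t_K^{-\theta}$ everywhere. If $|J|\sim t_k$ and $i\geq k$, the part of $J$ within distance $t_i$ of $E$ has measure $O(2^{i-k}t_i)$. Summing in $i$,
$$
\int_JMw_0\lesssim(K-k+1)2^{-k}\sim|J|^{1-\theta}.
$$
If $|J|\leq t_K$, the uniform bound on $Mw_0$ suffices. If $|J|\geq t_0$, then $\int_JMw_0\lesssim t_0^{1-\theta}+\log(|J|/t_0)\lesssim|J|^{1-\theta}$, since $t_0\geq1$.

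The Fourier integral is a constant multiple of $\iint|x-y|^{\theta-1}w_0(x)w_0(y)\,dx\,dy$. The pairs $(x,y)$ first separated at generation $k+1$ contribute at least $2^{-k-1}t_k^{\theta-1}=\frac1{2(K-k+1)}$. Now sum over $k<K$.
\end{proof}

Suppose that $b=1$. In case (vi), take $\theta=s$ and $w=w_0$. Then $W\lesssim1$, and \eqref{test} for truncations of $|\xi|^{-\beta}$ gives $\log K\lesssim1$, a contradiction.

In case (i), take $\theta,\delta$ from Lemma \ref{geom} and fix $K$. Let $w=\varepsilon^{-\theta}w_0(\cdot/\varepsilon)$, where $\varepsilon\in\mathcal R$ and $\varepsilon^\alpha\to0$. With $d=\dist(\cdot,\supp w)$, Lemma \ref{cantor} gives
$$
\av{Mw}{[y-\rho,y+\rho]}\lesssim(\rho+d(y))^{-\theta}.
$$
Since $w\leq C_K|x|^{-\theta}$, the same bound holds with $d(y)=|y|$ and a constant depending on $K$. Apply Lemma \ref{geom} to the first bound when $|x|\geq2\varepsilon t_0$, and to the second otherwise. For a fixed $\delta'\in(\delta,1)$ and small $\varepsilon^\alpha$, we obtain
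$$
\MM Mw(x)\lesssim|x|^{-\delta}+C_K\varepsilon^{\delta'-\delta}|x|^{-\delta'}+c_\alpha.
$$
Each term on the right is an $A_1$ weight, so $W$ obeys the same bound, whatever the value of $a$.

Fix $k_0$ and consider the scales $r=2^k\varepsilon$ with $|k|\leq k_0$. For these, $L(r)/\varepsilon\to\infty$. Once $\varepsilon^\alpha$ is small enough, we therefore have $W\lesssim L^{-\delta}=r^{s-\theta}$ on $[L/2,3L/2]$, with a constant independent of $K$ and $k_0$. The multipliers
$$
m(\xi)=\sum_{|k|\leq k_0}\pm r^\beta\chi(r\xi)e^{-2\pi iL(r)\xi}
$$
have $\|m\|\lesssim1$. Averaging \eqref{test} over the signs and rescaling gives
$$
\sum_{|k|\leq k_0}2^{k\theta}\int_{|x|\leq L(r)/(2\varepsilon)}|\Delta_{2^k}w_0|^2\lesssim1.
$$
Let $\varepsilon^\alpha\to0$ and then $k_0\to\infty$. We get $\int|\widehat w_0|^2|\xi|^{-\theta}\lesssim1$, which contradicts Lemma \ref{cantor} for large $K$.

\subsection{Iterated combs}
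It remains to exclude $(a,b)=(0,3)$ when $s=\alpha<0$. Put $\gamma=1-\alpha$, and choose $\theta,\eta\in(0,1)$ such that
\begin{equation}\label{choice}
2(\theta-\alpha)/\gamma\geq1+\eta\qquad\text{and}\qquad\theta-2\alpha/\gamma\geq1+\eta.
\end{equation}
This is possible because both left sides exceed $1$ at $\theta=1$. Let $R_0=1$, and let $R_1,\dots,R_K$ be powers of $2$, each sufficiently large in terms of its predecessors. Define
$$
E_0=[0,1],\qquad E_k=E_{k-1}+R_k\{0,1,\dots,R_k-1\}\subseteq[0,R_k^2].
$$
Put $\mu_k=|E_k|=R_k\mu_{k-1}$ and $w=\one_{E_K}$. For $1\leq k\leq K$, the set $E_K$ is a union of translates of $E_{k-1}$ by elements of $R_k\Z$. Hence, for every interval $J$,
\begin{equation}\label{dens2}
|E_K\cap J|/|J|\lesssim\mu_{k-1}(|J|^{-1}+R_k^{-1}).
\end{equation}

Fix $1\leq k<K$ and one of the $\mu_K/\mu_k$ translates $z+E_k$ that make up $E_K$. Let $x=z+t$ with $C_0R_k^2\leq t\leq R_k^{2+\eta}$. We claim that
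\begin{equation}\label{Wupper}
W(x)=\MM M^3w(x)\lesssim\mu_kt^{-1}\log^2R_k.
\end{equation}
Radii $\rho$ with $L(\rho)\leq t/4$ involve only points at distance at least $t/4$ from $E_K$. At such points $M^3w\lesssim\mu_kt^{-1}\log^2R_k$, by \eqref{LlogL} and \eqref{dens2} with $k+1$ in place of $k$. Since $\rho^s\leq1$, these radii are acceptable. All other radii satisfy $\rho\geq R_k^{2/\gamma}$. By \eqref{density}, \eqref{dens2} and \eqref{choice}, they contribute
$$
\lesssim\rho^\alpha\mu_{k-1}(\rho^{-\theta}+R_k^{-\theta})\lesssim\mu_{k-1}R_k^{-1-\eta}\leq\mu_k/t.
$$
This proves \eqref{Wupper}.

The scales with $r\geq100R_{k-1}^2$ and $\ell(r)\leq R_k$ are resonant, and there are $\gtrsim\log R_k$ of them. For each such $r$ and each $\xi\in\Xi_r$,
$$
|\Phi_\ell*(e^{-2\pi i\xi\cdot}w)(x)|\gtrsim\mu_k/t.
$$
Indeed, $z+E_k$ contributes this much by \eqref{tail}. As $|\Phi_\ell(y)|\lesssim1/|y|$, the rest of $E_K$ contributes $O(\sum_{i>k}\mu_{i-1}R_i^{-1}\log R_i)$. By the choice of the $R_i$, this is negligible in comparison with $\mu_k/t\geq R_k^{-2}$.

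Since $r^s\#\Xi_r\sim1$, these scales contribute
$$
\gtrsim\frac{\mu_K}{\mu_k}\,\log R_k\int_{C_0R_k^2}^{R_k^{2+\eta}}\frac{\mu_k^2}{t^2}\cdot\frac{t}{\mu_k\log^2R_k}\,dt\sim\mu_K
$$
to the left side of \eqref{jumps}. Different values of $k$ use disjoint sets of scales, and $\|w\|_1=\mu_K$. Thus \eqref{jumps} gives $K-1\lesssim1$, which is false for large $K$. This completes the proof of Theorem \ref{class}.

\end{document}
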